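\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathbf{N}}
\def\O{\mathcal{O}}
\def\W{\mathcal{W}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\Aa{\mathcal{A}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\bq{\mathbf{q}}
\def\bt{\mathbf{t}}
\def\be{\mathbf{e}}
\def\AJ{\mathrm{AJ}}
\def\Tr{\mathrm{Tr}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Sym{\mathrm{Sym}}
\def\SL{\mathrm{SL}}
\def\ord{\mathrm{ord}}
\def\len{\mathrm{len}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{$p$-adic heights of generalized Heegner cycles via an auxiliary prime}
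\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shnidman's $p$-adic Gross--Zagier formula for generalized Heegner cycles, under his hypotheses and with the exact constant. For a suitable prime $l$, the cycles of conductor $lp^s$ are local norms from deep layers of every $\Z_p$-extension of $\Q_p$. This makes their local heights at $p$ small, with no study of crystalline mixed extensions. The other local heights are needed only modulo $p^s$, and only at places of good reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is an odd prime and $f=\sum a_n\bq^n$ is a normalized newform of weight $2r>2$ on $\Gamma_0(N)$, where $N\ge 3$ and $p\nmid N$. We embed $\bar\Q$ in $\C$ and in $\bar\Q_p$, and assume that $X^2-a_pX+p^{2r-1}$ has a unit root $\alpha$. The other root is $\alpha'$. Let $K$ be an imaginary quadratic field of odd discriminant $D$ in which every prime factor of $Np$ splits. Let $H$ be its Hilbert class field, $h$ its class number, $\D$ its different, and $u=\#\O_K^\times/2$. Let $\chi$ be an unramified Hecke character with $\chi(\gamma\O_K)=\gamma^{2k}$, where $0<k<r$.

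Shnidman \cite{Sh} expressed the central derivative of the $p$-adic $L$-function of $f\otimes\chi$ as a $p$-adic height, extending the formulas of Perrin-Riou \cite{PR} and Nekov\'a\v r \cite{N2} for $k=0$. The deepest step is to show that the places above $p$ contribute nothing. The argument in \cite{N2} treats Heegner cycles of conductor $p^s$ as local norms from the cyclotomic tower, but the ring class tower does not contain that tower. Shnidman repaired this using relative Lubin--Tate groups and a crystallinity theorem for the relative cohomology of open curves. We observe that the cycles do become such norms once the conductor is multiplied by a well chosen prime, and we build a short proof of the whole formula on this.

We use the notation
\[
a=r+k-1,\quad b=r-k-1,\quad w=a+b,\quad \Delta=|D|,\quad
\psi(\fa)=\chi(\fa)\N\fa^{\,b},\quad \psi_j=\sum_{\fb\subset\O_K,\ \N\fb=j}\psi(\fb).
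\]
Thus $\psi(\gamma\O_K)=\gamma^a\bar\gamma^b$ and $\psi(\fa\bar\fa)=\N\fa^w$. We write $p\O_K=\fp\bar\fp$ and $\varepsilon=\left(\frac D\cdot\right)$. Coefficients lie in a large enough finite extension $\Omega$ of $\Q_p$.

\subsection{Generalized Heegner cycles}\label{introcycles}
Let $A/H$ be an elliptic curve with complex multiplication by $\O_K$ and good reduction above $p$. Choose $\fn$ with $\O_K/\fn\cong\Z/N\Z$. Choose a basis $e_1,e_2$ of $T_pA$ on which $\gamma\in\O_K$ acts by $\gamma,\bar\gamma$, and use the Weil pairing $(e_1,e_2)$ as a basis of $\Z_p(1)$. Let $V_A$ be the span of $e_1^{2k},e_2^{2k}$ in $(\Sym^{2k}V_pA)(-k)\otimes\Omega$. Let $\Aa$ be the sheaf on $Y_0(N)$ with fibre $(\Sym^wV_pE)(1-r)\otimes V_A$ at $E$. As usual, cohomology and intersections are computed on $Y(N)$ and descended, which introduces only bounded denominators. We pair symmetric powers by
\begin{equation}\label{pairing}
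(x_1\cdots x_n,\ y_1\cdots y_n)=\frac1{n!}\sum_{\sigma\in S_n}\prod_i(x_i,y_{\sigma i}).
\end{equation}
Let $V$ be the $f$-part of $H^1(X_0(N)_{\bar\Q},j_*\Aa)(1)$. Poincar\'e duality on $X_0(N)$ gives $V\cong V^*(1)$.

The vectors $\bt=e_1^ae_2^b\otimes e_2^{2k}$ and $\bar\bt=e_1^be_2^a\otimes e_1^{2k}$ are fixed by $G_H$. For an isogeny $\phi:A\to E$ of degree prime to $N$, let $[\phi,\bt]$ be the vector $(\phi_*\otimes1)\bt$ placed at the point $(E,\phi A[\fn])$, and define $[\phi,\bar\bt]$ likewise. A \emph{cycle} over a field $F\supset H$ is a $G_F$-invariant $\Omega$-linear combination of these. It is \emph{integral} if its coefficients lie in $\O_\Omega$. It has an Abel--Jacobi class $\AJ_f\in H^1(F,V)$; see \cite[II.2]{N2}. With $\phi_\fa:A\to A_\fa=A/A[\fa]$, put
\[
Z=\sum_{\fa}\psi(\fa)^{-1}[\phi_\fa,\bt],\qquad
\bar Z=\sum_{\fa}\psi(\bar\fa)^{-1}[\phi_\fa,\bar\bt].
\]
Here $\fa$ runs over integral representatives of the ideal classes, prime to $Np$, and each term depends only on the class. Finally put
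\begin{equation}\label{z}
z_{f,\chi}=\frac{(2\sqrt D)^b}{h}\,\AJ_f(Z),\qquad z_{f,\bar\chi}=\frac{(2\sqrt D)^b}{h}\,\AJ_f(\bar Z).
\end{equation}
Up to a common sign, these are the classes of \cite{Sh}. The cycles there are products of $b$ graphs of $\sqrt D$ on $A_\fa$ and $2k$ transposed graphs of $\phi_\fa$. These factors have classes $\pm2\sqrt D\,\phi_{\fa*}(e_1e_2)/\N\fa$ and $\pm(\phi_{\fa*}\otimes1)(e_1\otimes e_2-e_2\otimes e_1)$, and one projects onto the two lines of $V_A$.

A continuous homomorphism $\ell_K:\mathbb A_K^\times/K^\times\to\Q_p$ determines Nekov\'a\v r's height pairing $\langle\ ,\ \rangle_{\ell_K}$ on $H^1_f(H,V)$ \cite{N1}. It is formed with $\ell_K\circ\N_{H/K}=\sum_v\ell_v$ and the ordinary splittings of the Hodge filtrations. Its sign is the one for which \eqref{good} holds, as in \cite{Sh}. For a prime $\fq\nmid p$, we let $\ell_K(\fq)$ be the value of $\ell_K$ on a uniformizer at $\fq$, and we extend additively to ideals.

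\subsection{The $p$-adic $L$-function}
Let $K_\infty/K$ be the $\Z_p^2$-extension. The $p$-adic Rankin $L$-function $L_p(f\otimes\chi)$ is the Iwasawa function on characters of $\Gal(K_\infty/K)$ whose value at a finite order character $\W$, with conductor of norm $p^\beta$, is
\begin{equation}\label{interp}
(-1)^k\,\W(N)\bar\W(\D)\,\tau(\chi\W)\,V_p(f,\chi,\W)\,\Delta^{1/2}\Big(\frac{p^{r-1/2}}{\alpha}\Big)^{\beta}\,
\frac{2\,a!\,b!\,L(f,\Theta_{\overline{\chi\W}},r+k)}{(4\pi)^{2r}\langle f,f\rangle_N}.
\end{equation}
Here $\Theta_{\chi\W}=\sum_\fb\chi\W(\fb)\bq^{\N\fb}$ has root number $\tau(\chi\W)$. The Petersson product $\langle\ ,\ \rangle_N$ is the integral over $\Gamma_0(N)\backslash\mathfrak H$, linear in the first variable. The factor $V_p$ is the product of $(1-\chi\W(\fq)p^b/\alpha)(1-\overline{\chi\W}(\fq)p^b/\alpha)$ over the $\fq\mid p$ at which $\W$ is unramified. Let $L_p'(f\otimes\chi,\ell_K,\mathbf 1)$ be the derivative at $s=0$ of $L_p(f\otimes\chi)(\exp(s\ell_K))$.

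\begin{theorem}[Shnidman]\label{main}
For every $\ell_K$,
\[
L_p'(f\otimes\chi,\ell_K,\mathbf 1)=(-1)^k\prod_{\fq\mid p}\Big(1-\frac{\chi(\fq)p^{r-k-1}}{\alpha}\Big)^2\,
\frac{h\,\langle z_{f,\chi},z_{f,\bar\chi}\rangle_{\ell_K}}{u^2(4|D|)^{r-k-1}}.
\]
\end{theorem}

\begin{remark}
Our normalizations reproduce the Fourier coefficients and the sums of local heights in \cite[\S\S3, 5]{Sh}. Two points need care when comparing statements. The interpolation formula in the introduction of \cite{Sh} omits the factor $\Delta^{1/2}p^{\beta(r-1/2)}$ found in its \S2, and its factor $\bar\chi(\D)$ must be read as the unitary value $(-1)^k$. Also, replacing \eqref{pairing} by the cup product on the Kuga--Sato fibre multiplies the height by $(-1)^b$.
\end{remark}

\subsection{Related work}
Two other approaches to Theorem \ref{main} are known. Disegni \cite{D3} obtains a much more general formula by deforming his weight two formula \cite{D2} in Hida families. B\"uy\"ukboduk and Neamti \cite{BN} combine two reciprocity laws for Beilinson--Flach elements, the formula of \cite{BDP}, and an Euler system bound. Their main theorem assumes $p\nmid 6h$ and a large Galois image, and its constant is determined under a non-vanishing hypothesis. The proof below uses no Hida or Coleman families, explicit reciprocity laws, Selmer bounds or earlier formulas of Gross--Zagier type. From \cite{Sh} it takes only the objects in the statement.

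We keep the strategy of \cite{GZ,PR,N2,Sh}, which is to compare Fourier coefficients with intersection numbers. Making local heights small by taking norms is Perrin-Riou's idea, and Lemma \ref{norm} is a form of Nekov\'a\v r's bound on denominators. In weight two, \cite{D1} uses norms of points of the Jacobian from the tower cut out by $\ell_v$. Lemma \ref{hida} is due to Hida \cite{H}. The Gauss sum in Lemma \ref{trace} produces the genus character of \cite{GKZ}. Lemma \ref{euler} is a geometric form of an identity of Perrin-Riou; compare \cite{Ho}. Counting isogenies by products of local factors follows \cite{KRY,HY}. The choice of auxiliary primes by Chebotarev's theorem is familiar from Kolyvagin's work, but its use for local heights in Section \ref{bad} appears to be new.

\subsection{Proof outline}
Section \ref{fourier} writes $L_p'$ as a limit of Fourier coefficients of index divisible by $p^s$, as $s\to\infty$. Section \ref{cycles} introduces the cycles of conductor $lp^s$ and recalls the local heights. Section \ref{away} matches the local heights away from $Np$ with the Fourier coefficients modulo $p^s$. At this precision a monomial replaces the Jacobi polynomials on both sides of \cite{Sh}. Section \ref{bad} treats the places dividing $p$ and $N$ by one norm argument, so integral models at these places never appear. Section \ref{proof} takes the limit. The geometric argument does not single out the cyclotomic direction, so the action of complex conjugation on the cycles is not needed either.

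\section{Fourier expansion of the $p$-adic $L$-function}\label{fourier}

Let $j,n\ge1$ satisfy $\Delta\mid j+nN$, with $j$ the norm of an ideal. For each prime $q$ let $s_q$ be the Hilbert symbol $(D,-jnN)_q$, and set
\[
P_q(X)=\begin{cases}
\sum_{i=0}^{\ord_qn}(\varepsilon(q)X)^i&\text{if }q\nmid D,\\
1+s_qX^{\ord_qn}&\text{if }q\mid D,\ q\mid n,\\
1&\text{if }q\mid D,\ q\nmid n.
\end{cases}
\]
We have $s_q=1$ for split $q$, and $s_q=(-1)^{\ord_qn}$ for inert $q$. In the last case of the definition, $-jnN\equiv j^2\not\equiv0\pmod q$, so $s_q=1$. With the product formula, this gives
\begin{equation}\label{diff}
\prod_qs_q=-1,\qquad\text{and}\qquad s_q=-1\ \Longrightarrow\ P_q(1)=0.
\end{equation}
For $p\nmid n$ and $p\mid m$ define
\[
\sigma(j,n)=-\sum_{q\mid n}\ell_K(q\O_K)\,P_q'(1)\prod_{q'\ne q}P_{q'}(1),\qquad
G'(m)=\Delta^{1-r}\sum_{\substack{j+nN=m\Delta\\ p\nmid n}}\psi_j\,\sigma(j,n).
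\]

By multiplicity one there is a Hecke operator $T_f=\sum\kappa_mT_m$, a finite sum over $m$ prime to $Np$, which projects $M_{2r}(\Gamma_0(Np))$ onto the span of $f(z)$ and $f(pz)$. Fix it. Call a prime $l$ \emph{auxiliary} if it splits in $K$ and divides neither $Np$ nor any $m$ with $\kappa_m\neq0$. For a sequence $G$ and for $l$ auxiliary or equal to $1$, put
\[
\Lambda_l(G)=\lim_{s\to\infty}\alpha^{-s}\sum_m\kappa_m\,G(mlp^s)
\]
when the limit exists. Let $H_p=(1-p^w/\alpha^2)(1-\alpha'/\alpha)$. This is nonzero, since $\alpha\neq\alpha'$ and $\alpha$ has complex absolute value $p^{r-1/2}$.

\begin{proposition}\label{analytic}
The limit $\Lambda_l(G')$ exists, and $H_p\,\Lambda_l(G')=-a_l\,L_p'(f\otimes\chi,\ell_K,\mathbf 1)$.
\end{proposition}

We prove this by Rankin's method. Slash operators are unitary, $W_*$ denotes an Atkin--Lehner involution, and $\delta$ is the Maass--Shimura operator, equal to $\bq\frac d{d\bq}-\frac\kappa{4\pi y}$ in weight $\kappa$. Put $f^*=f(z)-\overline{\alpha'}f(pz)$.

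\begin{lemma}\label{hida}
Let $G\in\bar\Q[[\bq]][1/4\pi y]$ be a nearly holomorphic form of weight $2r$ on $\Gamma_0(Np^\beta)$, with $\beta\ge1$, of degree at most $b$ in $1/y$. Let $\sum G(m)\bq^m$ be its term of degree zero. Then
\[
H_p\,\Lambda_l(G)=a_l\Big(\frac{p^{r-1}}\alpha\Big)^\beta\,\frac{\langle G|W_{p^\beta},f^*\rangle_{Np^\beta}}{\langle f,f\rangle_N}.
\]
\end{lemma}

\begin{proof}
As $2r>2b$, we have $G=\sum_i\delta^ih_i$ with holomorphic forms $h_i$, whose coefficients are algebraic and hence $p$-adically bounded \cite[Lemma 7]{S}. For $i>0$ the form $\delta^ih_i$ is orthogonal to holomorphic cusp forms, and its $m$th coefficient is $m^ih_i(m)$. It therefore contributes to neither side, and we may assume that $G$ is holomorphic.

If $\beta\ge2$, the trace of $G|W_{p^\beta}$ to level $Np^{\beta-1}$ is $p^{1-r}(U_pG)|W_{p^{\beta-1}}$. So both sides are unchanged when $(G,\beta)$ is replaced by $(\alpha^{-1}U_pG,\beta-1)$, and we may assume $\beta=1$. Both sides then vanish on $\ker T_f$. We have $f|W_p=p^rf(pz)$ and
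\[
\langle f,f\rangle_{Np}=(p+1)\langle f,f\rangle_N,\qquad\langle f(pz),f\rangle_{Np}=p^{1-2r}a_p\langle f,f\rangle_N.
\]
It follows that both sides equal $a_l(1-p^w/\alpha^2)$ at $f(z)$, and $\alpha^{-1}$ times this at $f(pz)$.
\end{proof}

Let $\eta\ne1$ be a Dirichlet character of $p$-power order and conductor $p^{\beta/2}$. Put $\W=\eta\circ\N$, $\omega=\varepsilon\eta^2$ and $M=\Delta p^\beta$. The form $\theta=\Theta_{\chi\W}$ has weight $2k+1$, level $M$ and character $\omega$. Define
\[
\E=\tfrac12L(0,\bar\omega)+\sum_{c,d\ge1}\bar\omega(d)\bq^{cd},\qquad
\Phi=\delta^b\theta(z)\cdot\E(Nz),\qquad
G_\eta=\Tr^{NM}_{Np^\beta}(\Phi|W_\Delta).
\]

\begin{lemma}\label{rankin}
We have $H_p\,\Lambda_l(G_\eta)=-a_l\,\eta(\Delta)\,L_p(f\otimes\chi)(\W)$.
\end{lemma}

\begin{proof}
Let $w_M=\left(\begin{smallmatrix}0&-1\\M&0\end{smallmatrix}\right)$ and $\bar\theta=\Theta_{\overline{\chi\W}}$. Comparing $W_M$ with $w_M$ on each factor gives
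\[
\Phi|W_M=\omega(N)\,\delta^b(\theta|w_M)(z)\cdot(\E|w_M)(Nz),\qquad \omega(N)=\W(N).
\]
By the definition of the root number, $\theta|w_M=(-1)^{k+1}i\,\tau(\chi\W)\,\bar\theta$. With Hecke's convergence factor understood, $\E=\frac i{4\pi}\sum'_{c,d}\bar\omega(c)(cz+d)^{-1}$. Hence
\[
(\E|w_M)(Nz)=\frac{M^{1/2}}{4\pi i}\sideset{}{'}\sum_{c,d}\frac{\bar\omega(d)}{cNMz+d}\cdot\frac{y^s}{|cNMz+d|^{2s}}\ \bigg|_{s=0}.
\]
For a divisor $e>1$ of $N$, the terms with $e\mid d$ form a series of level $NM/e$. Its product with $\delta^b\bar\theta$ is orthogonal to $f^*$, because $f$ is new. By M\"obius inversion we may keep only the terms with $(d,N)=1$.

Now unfold the integral. The common factor of $c$ and $d$ contributes $2L_{NM}(1+2s,\bar\omega)$. Integrating by parts $b$ times removes $\delta^b$ and contributes $(s+1)\cdots(s+b)(4\pi)^{-b}$. What remains is $\Gamma(r+k+s)\sum_n\bar\theta(n)a_n(4\pi n)^{-r-k-s}$, since $\bar\theta(n)=0$ for $p\mid n$. At $s=0$ we obtain
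\[
\langle G_\eta|W_{p^\beta},f^*\rangle_{Np^\beta}=\langle\Phi|W_M,f^*\rangle_{NM}
=(-1)^{k+1}\W(N)\tau(\chi\W)M^{1/2}\,\frac{2\,a!\,b!}{(4\pi)^{2r}}\,L(f,\bar\theta,r+k).
\]
Apply Lemma \ref{hida} and compare with \eqref{interp}, where $V_p=1$ and $\W(\D)=\eta(\Delta)$.
\end{proof}

\begin{lemma}\label{trace}
If $p\mid m$, then
\begin{equation}\label{coeff}
G_\eta(m)=\Delta^{1-r}\sum_{\substack{j+nN=m\Delta\\p\nmid n}}\psi_j\,\eta(j)\prod_{q\mid n}P_q\big(\eta(q)^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $W_\Delta\in\left(\begin{smallmatrix}1&0\\0&\Delta\end{smallmatrix}\right)\Gamma_0(Np^\beta)$, the form $G_\eta$ is the trace of $\Delta^{-r}\Phi(z/\Delta)$ from $\Gamma_0(Np^\beta)\cap\Gamma^0(\Delta)$ to $\Gamma_0(Np^\beta)$. We take coset representatives close to $1$ at the primes dividing $Np$.

Fix $\fa$ prime to $Dp$, and consider the part of $\Phi(z/\Delta)$ that comes from the ideals $\fb=\mu\fa^{-1}$ with $\mu\in\fa$. It is a sum over triples $(\mu,c,d)$, in which the exponent of $\bq$ is
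\[
Q(\mu,c,d)=(\N\mu/\N\fa+Ncd)/\Delta.
\]
Modulo $\Z$, this is a nondegenerate quadratic form on $\fa/\D\fa\times(\Z/\Delta\Z)^2=\bigoplus_{q\mid D}\F_q^3$. The weight $\varepsilon(d)$ in the sum may be replaced by any function $\varphi$ on this group that is odd in $(c,d)$. The transformation laws of theta series and weight one Eisenstein series \cite{He1,He2} say that our representatives act on $\varphi$ through the Weil representation of $\prod_{q\mid D}\SL_2(\F_q)$. With $\be(t)=e^{2\pi it}$, its factor at $q$ is given on the standard generators by
\[
\varphi|T=\be(Q)\varphi,\qquad
(\varphi|S)(x)=q^{-3}\sum_{y}\be(-Q(y))\cdot\sum_{y}\be\big(Q(x)+Q(y)-Q(x+y)\big)\varphi(y).
\]
The factor of $\varepsilon(d)$ at $q$ is $\varphi=\left(\frac dq\right)$, and the cosets are represented by $T^i$ for $i\in\F_q$ and by $S$. In $\varphi|S$ the two quadratic Gauss sums are complex conjugate up to a Legendre symbol, and we find
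\[
\sum_i\varphi|T^i+\varphi|S=q\Big[\mathbf 1_{Q=0}\Big(\frac dq\Big)+\mathbf 1_{\mu=d=0}\Big(\frac{-N\,\N\fa\,c}q\Big)\Big].
\]

Put $j=\N\fb$ and $n=cd$, and suppose $j+nN=m\Delta$. Only $p\nmid n$ contributes, because of the factor $\eta(j)$. The bracket is $(D,d)_q$ if $q\nmid d$. It is $s_q(D,d)_q$ if $q\mid d$ and $q\nmid c$, and it is $0$ otherwise. The product formula gives $\prod_{q\mid D}(D,d)_q=\prod_{q\nmid D}\varepsilon(q)^{\ord_qd}$. So the product of the brackets, summed against $\eta(d)^{-2}$ over $d\mid n$, is $\prod_qP_q(\eta(q)^{-2})$. Finally, the $j$th coefficient of $\delta^b\theta$ is $\psi_j\eta(j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{analytic}]
Both sides are linear in $\ell_K$. If $\ell_K$ is anticyclotomic, then $\ell_K(q\O_K)=0$, so $G'=0$. The derivative vanishes too. Indeed, for anticyclotomic $\W$ the self-dual $L$-function in \eqref{interp} has sign $-1$, since $k<r$ and the primes dividing $N$ split \cite[\S4.1]{BDP}.

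It remains to treat $\ell_K(\fq)=\log_p\N\fq$. The right side of \eqref{coeff} makes sense for every continuous character $\eta$ of $\Z_p^\times/\mu_{p-1}$, and defines an element of the Iwasawa algebra $\O_\Omega[[X]]$. The elements $\alpha^{-s}\sum_m\kappa_mG_\eta(mlp^s)$ therefore lie in a fixed multiple of this compact ring. By Lemma \ref{rankin}, each cluster point agrees with $-a_l\eta(\Delta)L_p(f\otimes\chi)(\eta\circ\N)/H_p$ at infinitely many $\eta$. So the sequence converges to this function, coefficient by coefficient.

Take $\eta=\exp(t\log_p)$. At $t=0$ the expression \eqref{coeff} vanishes by \eqref{diff}, and its derivative is $G'(m)$. Thus $L_p(f\otimes\chi)(\mathbf 1)=0$, and differentiating the limit gives the proposition.
\end{proof}

\section{Generalized Heegner cycles}\label{cycles}

\subsection{Hecke operators}
The operator $T_m$ pushes a cycle forward along all isogenies of degree $m$, and $\AJ_f\circ T_m=a_m\AJ_f$. Let $c=p^s$ or $lp^s$, with $s\ge1$ and $l$ auxiliary. Define the cycle of conductor $c$ by
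\[
\bar Z_c=\sum_\fa\psi(\bar\fa)^{-1}\sum_C\,[A\to A_\fa\to A_\fa/C,\ \bar\bt\,],
\]
where $C$ runs over the cyclic subgroups of order $c$ that generate $A_\fa[c]$ over $\O_K$.

For a split prime $\fq\nmid N$, dividing by the $\fq$-torsion multiplies $Z$ by $\psi(\fq)$ and $\bar Z$ by $\psi(\bar\fq)$. Multiplication by $p$ acts on the fibres of $\Aa$ by $p^w$. Listing the neighbours of a vertex in the isogeny tree therefore gives $\bar Z_{lp^s}=(T_l-\psi_l)\bar Z_{p^s}$ and
\[
\bar Z_p=(T_p-\psi_p)\bar Z,\quad
\bar Z_{p^2}=T_p\bar Z_p-(p-1)p^w\bar Z,\quad
\bar Z_{p^{s+1}}=T_p\bar Z_{p^s}-p^{w+1}\bar Z_{p^{s-1}}\quad(s\ge2).
\]
Thus $\AJ_f(\bar Z_{p^s})=\gamma_s\AJ_f(\bar Z)$ for $s\geq1$, where $\gamma_s$ is the linear combination of $\alpha^s$ and $\alpha'^s$ with $\gamma_0=1-1/p$ and $\gamma_1=a_p-\psi_p$. The coefficient of $\alpha^s$ is $(\gamma_1-\alpha'\gamma_0)/(\alpha-\alpha')$. Setting
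\[
R=1-\psi_p/\alpha+p^w/\alpha^2=(1-\psi(\fp)/\alpha)(1-\psi(\bar\fp)/\alpha),
\]
we obtain
\begin{equation}\label{gamma}
\AJ_f(\bar Z_{lp^s})=(a_l-\psi_l)\gamma_s\,\AJ_f(\bar Z),\qquad
\lim_{s\to\infty}\alpha^{-s}\gamma_s=\frac R{1-\alpha'/\alpha}.
\end{equation}

\subsection{Local heights}\label{local}
From now on $x$ is the fixed cycle $T_fZ$. Its full Abel--Jacobi class is $\AJ_f(Z)$. Its support $|x|$ is disjoint from those of $\bar Z_c$ and $T_l\bar Z_{p^s}$, since the curves in $|x|$ have endomorphism rings that are maximal at $p$.

We recall the facts that enter the definition of the height. Let $F/H_v$ be finite.
\begin{itemize}
\item If $v\nmid p$, then $H^0(F,V)=H^1(F,V)=0$ by purity. We put $V^+=V$ and $V^-=0$.
\item If $v\mid p$, the ordinary line of $f$ \cite{Wi}, tensored with $V_A$, is a subrepresentation $V^+\subset V$ equal to its own annihilator. The quotient $V^-$ is a sum of two crystalline characters. Their Hodge--Tate weights are $-a,-b\le0$, where $\Q_p(1)$ has weight $1$, and their Frobenius eigenvalues are Weil numbers of odd weight. So both have infinite order, and $H^0(F,V^-)=H^1_f(F,V^-)=0$.
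\item For $v\mid p$ our cycles come from algebraic cycles on a variety with good reduction. Their classes therefore lie in $H^1_f(F,V)$ \cite[Theorem 3.1]{N3}, and so they vanish in $H^1(F,V^-)$.
\end{itemize}

The dual of the extension $\AJ_f(x)$ is an extension $0\to\Omega(1)\to\M\to V\to0$. It is a quotient of $H^1_c(U_{\bar\Q},\Aa)(1)$, where $U=Y_0(N)-|x|$. A cycle $y$ on $U_F$ has a class in $H^2_c(U_F,\Aa(1))$, and the Hochschild--Serre spectral sequence turns it into a class $[y]\in H^1(F,\M)$ lifting $\AJ_f(y)$. This construction takes traces to corestrictions. Since $w>0$, the group $H^2_c(U_{\bar\Q},\cdot)$ of a lattice in $\Aa$ is finite. Hence there is a lattice in $\M$, independent of $F$ and $y$, from whose cohomology $[y]$ comes whenever $y$ is integral.

By the facts above, $V^+$ lifts uniquely to a $G_{H_v}$-subrepresentation of $\M$. We get
\begin{equation}\label{ext}
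0\to\Omega(1)\to\M/V^+\to V^-\to0,
\end{equation}
and the image of $[y]$ in $H^1(F,\M/V^+)$ comes from a unique element $u_F(y)$ of $H^1(F,\Omega(1))=F^\times\hat\otimes\,\Omega$. For $y$ defined over $H$, Nekov\'a\v r's decomposition of the height reads
\begin{equation}\label{sum}
\langle\AJ_f(x),\AJ_f(y)\rangle_{\ell_K}=\sum_{v\nmid\infty}\langle x,y\rangle_v,\qquad
\langle x,y\rangle_v=\pm\ell_v(u_{H_v}(y)),
\end{equation}
with a universal sign. This is \cite[\S7.4]{N1}, summarized in \cite[\S4.1]{D2}, for the global mixed extension defined by $[y]$. The local splitting used there is the one given by the lift of $V^+$, because the Hodge filtration is split by $D_{\rm dR}(V^+)$. The formula does not require the mixed extension to be crystalline, that is, $u_{H_v}(y)$ need not be a unit at $v\mid p$.

For $v\nmid Np$, with uniformizer $\varpi_v$, one has
\begin{equation}\label{good}
\langle x,y\rangle_v=-\ell_v(\varpi_v)\,(x\cdot y)_v.
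\end{equation}
Here $(\ \cdot\ )_v$ is bilinear. For two vectors at distinct points, it is the intersection multiplicity of the points on the smooth model of the curve, times the pairing of the specialized vectors. This is \cite[II.2.16]{N2}. The constant factor $V_A$ causes no change: the formula involves only inertia, which acts trivially on $V_A$ after a finite extension, and such an extension multiplies both sides by its degree.

\section{Local $p$-adic heights at primes away from $Np$}\label{away}

Let $v\nmid Np$. After a twist, the curves $A_\fa$ have good reduction over the completed maximal unramified extension of $H_v$ \cite{ST}. For an isogeny $g$ between two of their reductions, let $\len(g)$ be the supremum of the $i$ such that $g$ lifts modulo $\varpi_v^i$. Call a subgroup of $A_\fa[p]$ \emph{generic} if it has order $p$ and is neither $A_\fa[\fp]$ nor $A_\fa[\bar\fp]$. For $m$ prime to $N$ and divisible by $p$, put
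\begin{equation}\label{I}
I(m)=-\frac12\sum_{v\nmid Np}\ell_v(\varpi_v)\sum_{\fa_1,\fa_2}\ \sum_g\len(g)\,
\frac{(g_*\phi_{\fa_1*}\bt,\ \phi_{\fa_2*}\bar\bt\,)}{\psi(\fa_1\bar\fa_2)}.
\end{equation}
Here $\fa_1,\fa_2$ run over the ideal classes, and $g:A_{\fa_1}\to A_{\fa_2}$ runs over the isogenies modulo $v$ of degree $m$ that respect the $\fn$-torsion and have $g(A_{\fa_1}[p])$ generic. Such a $g$ is not $\O_K$-linear, so $\len(g)$ is finite. Write $I=I_0+I_\fp+I_{\bar\fp}$ according as $\ker g\cap A_{\fa_1}[p]$ is generic, is $A_{\fa_1}[\fp]$, or is $A_{\fa_1}[\bar\fp]$.

\begin{lemma}\label{intersect}
We have $\sum_{v\nmid Np}\langle x,\bar Z_{lp^s}\rangle_v=\sum_m\kappa_m\big(I(mlp^s)-\psi_lI(mp^s)\big)$.
\end{lemma}

\begin{proof}
By \eqref{good} we must intersect $T_mZ$ with $T_{l'}\bar Z_{p^s}$ for $l'\in\{1,l\}$. The moduli space of isogenies of a given degree is finite and flat over the modular curve \cite[6.8.1]{KM}. By the projection formula, the multiplicities are the lengths of the scheme of pairs of isogenies $g_1,g_2$ out of $A_{\fa_1},A_{\fa_2}$ that occur in the two cycles and have a common target. There is a factor $\frac12$ for the automorphism $-1$, as in \cite[III.4]{GZ}.

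The degrees $m$ and $l'p^s$ are coprime, so over any base such pairs correspond bijectively to the isogenies $g=\hat g_2g_1$. The condition on $g_2$ at $p$ says that $\ker\hat g\cap A_{\fa_2}[p]$ is generic. This is equivalent to $g(A_{\fa_1}[p])$ being generic. Finally, $\hat g_{2*}$ is adjoint to $g_{2*}$.
\end{proof}

\begin{lemma}\label{euler}
If $p^3\mid m$, then $I(m)-\psi_pI(m/p)+p^wI(m/p^2)=I_0(m)-p^wI_0(m/p^2)$.
\end{lemma}

\begin{proof}
Suppose $p^2\mid m$. The isogenies counted by $I_\fp(m)$ are the composites of $A_{\fa_1}\to A_{\fa_1\fp}$ with those isogenies counted by $I(m/p)$ that do not kill the $\bar\fp$-torsion. The first map is \'etale, so lengths are preserved. Hence $I_\fp(m)=\psi(\fp)(I_0+I_\fp)(m/p)$, and similarly for $\bar\fp$. Writing $X$ for the shift $m\mapsto m/p$, this says $(1-\psi(\fp)X)I_\fp=\psi(\fp)XI_0$. Now apply $(1-\psi(\fp)X)(1-\psi(\bar\fp)X)$ to $I_0+I_\fp+I_{\bar\fp}$.
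\end{proof}

\begin{proposition}\label{count}
We have $I_0(m)=(-1)^rhu^2G'(m)+O(|m|_p)$, with a constant independent of $m$.
\end{proposition}

\begin{proof}
Let $v$ lie over $\fq\mid q$. If $q$ splits, the reduction is ordinary and all isogenies are $\O_K$-linear, so $v$ contributes nothing. The $q$-term of $\sigma(j,n)$ vanishes too, by \eqref{diff}. So suppose that $q$ does not split. By Deuring's theorem the reduction of $A$ has endomorphism algebra $B=K\oplus K^\perp$, the quaternion algebra ramified at $q$ and $\infty$.

Write $\fa_1=\fa\fc$ and $\fa_2=\fc$, with representatives $\fa,\fc$ prime to $Npq$. Write
\[
g=\phi_\fc\,(\mu+\nu)\,\phi_{\fa\fc}^{-1}\quad(\mu\in K,\ \nu\in K^\perp),\qquad
j=\frac{\Delta\,\N\mu}{\N\fa},\qquad n=\frac{\Delta\,\N\nu}{N\,\N\fa}.
\]
Then $\deg g=m$ means $j+nN=m\Delta$.

\emph{The weight.} On $T_pA$ the element $\mu+\nu$ has an integral matrix $\left(\begin{smallmatrix}\mu&\nu_1\\\nu_2&\bar\mu\end{smallmatrix}\right)$, with $\nu_1\nu_2\equiv\mu\bar\mu\pmod{m\Z_p}$. The isogeny $g$ is counted by $I_0$ exactly when all four entries are units, that is, when $n$ is a $p$-adic unit. By \eqref{pairing} and Vandermonde's identity,
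\[
((\mu+\nu)_*\bt,\bar\bt\,)=(-1)^b\binom wa^{-1}\sum_i\binom ai\binom bi\mu^{a-i}\bar\mu^{b-i}(\nu_1\nu_2)^i
=(-1)^b\mu^a\bar\mu^b+O(|m|_p).
\]
The fraction in \eqref{I} is this number divided by $\psi(\fa)$. Put $\fb=\mu\D\fa^{-1}$, which has norm $j$. Since $\psi(\D)=(-1)^k\Delta^{r-1}$, the fraction equals
\begin{equation}\label{weight}
(-1)^{r-1}\Delta^{1-r}\psi(\fb)+O(|m|_p).
\end{equation}

\emph{The count.} Fix $\fa$ and $\mu$, and hence $j$ and $n>0$. We compute $S=\sum_{\fc}\sum_\nu\len(g)$. By Hasse's norm theorem, an element $\nu\in K^\perp$ of the required norm exists exactly when $q$ is the only prime with $s_q=-1$. Otherwise $S=0$, and so is the $q$-term of $\sigma(j,n)$, by \eqref{diff}.

Suppose that $\nu$ exists. By Hilbert's Theorem 90, $K^\times/\Q^\times$ permutes the choices of $\nu$ simply transitively by conjugation. Conjugating $\nu$ by $\gamma$ has the same effect as replacing $\fc$ by $\gamma\fc$. So we may fix $\nu$, let $\fc$ run over all fractional ideals modulo $\Q^\times$, and multiply by $[\O_K^\times:\pm1]=u$. By the theorems of Tate and Serre--Tate, integrality and liftability of $g$ are local conditions. Hence $S=u\prod_{q'}S_{q'}$, where $S_{q'}$ counts the $t\in K_{q'}^\times/\Q_{q'}^\times\O_{q'}^\times$ for which
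\[
\mu'+t\nu't^{-1}\in\mathcal R_{q'}.
\]
Here $\O_{q'}=\O_K\otimes\Z_{q'}$, the element $\mu'+\nu'$ is $\mu+\nu$ divided on the right by a local generator of $\fa$, and $\mathcal R$ is the endomorphism ring of $(A,A[\fn])$ modulo $v$. At $q'=q$ the solutions are weighted by their lengths. The following descriptions of $\mathcal R_{q'}$ show that $S=0$ unless $\fb$ and $n$ are integral. Assuming that they are, we get these values.

\begin{itemize}
\item \emph{$q'$ split.} The order consists of the integral matrices with one specified off-diagonal entry divisible by $N$. The off-diagonal entries of $\nu'$ have product of valuation $\ord_{q'}(nN)$, and $t$ shifts their valuations by $(i,-i)$, with $i\in\Z$. So $S_{q'}=\ord_{q'}n+1=P_{q'}(1)$.

\item \emph{$q'\ne q$ nonsplit.} The order is $\End_{\Z_{q'}}(\O_{q'})$. It consists of the maps $z\mapsto\lambda_1z+\lambda_2\bar z$ with $\lambda_1,\lambda_2\in\D^{-1}\O_{q'}$ and $\lambda_1+\lambda_2\in\O_{q'}$. If $q'$ is inert there is a single $t$, and $S_{q'}=1$. If $q'$ is ramified there are two, and they give opposite values of $\lambda_2$. When $q'\mid n$, both $\lambda_i$ are integral and $S_{q'}=2$. When $q'\nmid n$, neither is integral, and the integrality of $\N\lambda_1-\N\lambda_2$ gives $\lambda_2\equiv\pm\lambda_1\pmod{\O_{q'}}$, so $S_{q'}=1$. In each case $S_{q'}=P_{q'}(1)$.

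\item \emph{$q'=q$.} The order is maximal and equals $\O_q\oplus\O_q\Pi$ with $\Pi\in K_q^\perp$. Here $\ord_q\N\Pi$ is $1$ for inert $q$ and $0$ for ramified $q$, as $D$ is odd. By Gross's theorem \cite[Proposition 3.3]{G}, the elements that lift modulo $\varpi_v^i$ form the order $\O_q+\fq^{i-1}\mathcal R_q$. For inert $q$ we get $S_q=(\ord_qn+1)/2=-P_q'(1)$. For ramified $q$ each of the two values of $t$ has length $\ord_qn$, so $S_q=-2P_q'(1)$.
\end{itemize}

In all cases $\ell_K(\fq)S$ is $u$ times the $q$-term of $\sigma(j,n)$. Moreover $\sum_{v\mid\fq}\ell_v(\varpi_v)=h\,\ell_K(\fq)$, and each integral ideal $\fb$ arises from $2u$ pairs $(\fa,\mu)$. Inserting these facts and \eqref{weight} in \eqref{I} proves the proposition. The error is uniform because $\ell_K$ is bounded.
\end{proof}

\section{Local $p$-adic heights at primes above $Np$}\label{bad}

Let $v\mid Np$. If $\ell_v=0$, the local height vanishes. Otherwise $\ell_v$ cuts out a $\Z_p$-extension $F_\infty=\bigcup_nF_n$ of $H_v$, with $[F_n:H_v]=p^n$. Call $\ell_K$ \emph{general} if $\ell_v\ne0$ and $H^0(F_\infty,V^-)=0$ for all $v\mid p$.

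All $\ell_K$ outside a finite union of lines are general. Indeed, the two characters in $V^-$ have infinite order, so each factors through at most one $\Z_p$-extension. It remains to see that $\ell_K\mapsto\ell_v$ is injective. Let $\pi$ generate the least principal power of $\fp$. If $\ell_K$ vanishes on $K_\fp^\times$, then its component at $\bar\fp$ kills the non-torsion unit $\pi$. So $\ell_K$ is unramified everywhere, and hence zero. The same holds with $\fp$ and $\bar\fp$ exchanged.

For the rest of this section $\ell_K$ is general.

\subsection{Heights of norms}

\begin{lemma}\label{norm}
If $y$ is the trace to $H_v$ of an integral cycle $y_n$ on $U_{F_n}$, then $|\langle x,y\rangle_v|_p\le C_1p^{-n}$, where $C_1$ is independent of $n$ and $y$.
\end{lemma}

\begin{proof}
The fixed lattice in $\M$ from Section \ref{local} induces lattices in the three terms of \eqref{ext}. Let $T^-$ be the one in $V^-$. The integral class of $y_n$ has torsion image in $H^1(F_n,T^-)$. The torsion subgroup is a quotient of $H^0(F_n,V^-/T^-)\subset H^0(F_\infty,V^-/T^-)$, and the last group is finite because $H^0(F_\infty,V^-)=0$. So a fixed multiple of $u_{F_n}(y_n)$ lies in $F_n^\times\hat\otimes\,\O_\Omega$. Now $u_{H_v}(y)$ is the norm of $u_{F_n}(y_n)$, and $\ell_v$ maps norms from $F_n^\times$ into $p^n\Z_p\,\ell_v(H_v^\times)$.
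\end{proof}

\subsection{The auxiliary prime}
Put $\xi=(\pi/\bar\pi)^6$.

\begin{lemma}\label{tower}
For every $n$ there is a $t$ with the following property. Let $l\O_K=\fl\bar\fl$ be auxiliary, and suppose that $p^t$ divides the order of $\xi$ modulo $\fl$. Then, for all large $s$ and all $v\mid Np$ with $\ell_v\ne0$, the cycle $\bar Z_{lp^s}$ is the trace of an integral cycle on $U_{F_n}$.
\end{lemma}

\begin{proof}
Put $c=lp^s$ and $\fc=\fl\fp^s$, and take the representatives $\fa$ prime to $c$. The subgroups $C$ in the definition of $\bar Z_c$ are the graphs of the isomorphisms $A_\fa[\bar\fc]\to A_\fa[\fc]$. They form a torsor under $(\Z/c\Z)^\times$. The group $G_{H_v}$ acts on it by the character $\rho_c=(\rho_l,\rho_{p^s})$, the ratio of its characters on $A[\fc]$ and $A[\bar\fc]$. Since $\phi_\fa$ and $\bar\bt$ are defined over $H$, it permutes the terms of $\bar Z_c$ in the same way. Choosing one term from each orbit shows that $\bar Z_c$ is the trace of an integral cycle from the field cut out by $\rho_c$. It suffices to show that this field contains $F_n$.

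Suppose $v\mid N$. Over a finite extension of $H_v$ the curve $A$ has good reduction, and its Frobenius $\pi_v\in\O_K$ generates a power of a split prime. So $\pi_v/\bar\pi_v$ is not a root of unity, and $\varprojlim_s\rho_{p^s}$ has infinite image in $\Z_p^\times$. The field that it cuts out contains the only $\Z_p$-extension of $H_v$, which is $F_\infty$.

Suppose $v\mid p$. One of $A[\fp^s]$ and $A[\bar\fp^s]$ is \'etale and the other is its Cartier dual. So on inertia $\rho_{p^s}$ is the cyclotomic character modulo $p^s$ or its inverse. The field $F_n$ is abelian over $\Q_p$, since $H_v/\Q_p$ is unramified and $\ell_v$ factors through the norm. By the local Kronecker--Weber theorem, a faithful character of $\Gal(F_n/H_v)$ is the product of a character factoring through some $\rho_{p^s}$ and an unramified character. Taking $p$-primary parts, we may assume that the latter has order dividing $p^t$. We choose one $t$ for all $v\mid p$.

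Now $\rho_l$ is unramified and sends Frobenius to $\pi_v/\bar\pi_v$ modulo $\fl$, where $\pi_v$ generates $\N_{H/K}v$. So $\pi_v$ is a unit multiple of $\pi$ or $\bar\pi$, and $(\pi_v/\bar\pi_v)^6=\xi^{\pm1}$. Hence every unramified character of order dividing $p^t$ factors through $\rho_l$.
\end{proof}

By \eqref{gamma}, introducing $l$ multiplies the global height by $a_l-\psi_l$. We must keep this factor away from zero.

\begin{lemma}\label{cheb}
There is a $C_2>0$ such that, for every $t$, some auxiliary prime $l\O_K=\fl\bar\fl$ has $|a_l-\psi_l|_p=C_2$ and $p^t$ dividing the order of $\xi$ modulo $\fl$.
\end{lemma}

\begin{proof}
Let $\rho_f$ be the representation of $G_\Q$ with Frobenius traces $a_l$. Let $\lambda_1,\lambda_2$ be the $p$-adic characters of $G_K$ that send the Frobenius at $\fl$ to $\psi(\fl)$ and $\psi(\bar\fl)$. They are conjugate under $\Gal(K/\Q)$, and they are distinct because $k>0$. The continuous function $e=\operatorname{tr}\rho_f-\lambda_1-\lambda_2$ on $G_K$ takes the value $a_l-\psi_l$ at the Frobenius of a split prime $\fl$.

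We claim that $e$ is not identically zero on $\Gamma=G_{K(\mu_{p^\infty})}$. Take $\iota\notin G_K$ in an inertia group at a prime dividing $D$. Then $\rho_f(\iota)=1$, because $D$ is prime to $Np$. Take $\tau\in G_K$ with $z=\lambda_1(\tau)/\lambda_2(\tau)\ne1$. The commutator $\tau\iota\tau^{-1}\iota^{-1}$ lies in $\Gamma$, and $e$ takes the value $2-z-z^{-1}\ne0$ on it.

The Kummer homomorphism $\kappa:\Gamma\to\Z_p(1)$ of $\xi$ is nonzero. Indeed, $\xi$ has nonzero valuation at $\fp$, and restriction from $G_K$ to $\Gamma$ is injective on $H^1(\cdot,\Z_p(1))$, since $\Gal(K(\mu_{p^\infty})/K)=\Z_p^\times$ contains $-1$. Thus $\ker\kappa$ has infinite index, and hence empty interior. So there is a $g\in\Gamma$ with $e(g)\ne0$ and $\kappa(g)\ne0$. Put $C_2=|e(g)|_p$.

Choose $i$ such that $\kappa(g)$ has order at least $p^t$ in $\mu_{p^i}$. By Chebotarev's theorem there is an auxiliary prime such that $|a_l-\psi_l|_p=C_2$ and a Frobenius at $\fl$ agrees with $g$ on $K(\mu_{p^i},\xi^{1/p^i})$. Then $l\equiv1\pmod{p^i}$, and $\xi^{(l-1)/p^i}$ has order divisible by $p^t$ modulo $\fl$.
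\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Both sides of the formula are linear in $\ell_K$, so we may assume that $\ell_K$ is general. Abbreviate $L_p'=L_p'(f\otimes\chi,\ell_K,\mathbf 1)$ and $\langle Z,\bar Z\rangle=\langle\AJ_f(Z),\AJ_f(\bar Z)\rangle_{\ell_K}$.

Fix $n$. Choose $t$ by Lemma \ref{tower}, and then $l$ by Lemma \ref{cheb}. Put $d_s=\sum_{v\mid Np}\langle x,\bar Z_{lp^s}\rangle_v$. By Lemmas \ref{norm} and \ref{tower}, we have $|d_s|_p\le C_1p^{-n}$ for all large $s$, with $C_1$ independent of $n$ and $l$. By \eqref{gamma}, \eqref{sum} and Lemma \ref{intersect},
\[
(a_l-\psi_l)\,\gamma_s\,\langle Z,\bar Z\rangle-\sum_m\kappa_m\big(I(mlp^s)-\psi_lI(mp^s)\big)=d_s.
\]
Combine these equations for $s$, $s-1$ and $s-2$ with coefficients $1$, $-\psi_p$ and $p^w$. Divide by $\alpha^s$ and let $s\to\infty$. By \eqref{gamma}, the first term tends to $(a_l-\psi_l)R^2\langle Z,\bar Z\rangle/(1-\alpha'/\alpha)$. By Lemma \ref{euler} and Propositions \ref{count} and \ref{analytic}, the sum over $m$ tends to
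\[
\Big(1-\frac{p^w}{\alpha^2}\Big)(-1)^rhu^2\big(\Lambda_l(G')-\psi_l\Lambda_1(G')\big)
=(a_l-\psi_l)\,\frac{(-1)^{r-1}hu^2L_p'}{1-\alpha'/\alpha}.
\]
Since $\alpha$ and $1-\alpha'/\alpha$ are units, we conclude that
\[
\big|R^2\langle Z,\bar Z\rangle-(-1)^{r-1}hu^2L_p'\big|_p\le C_1C_2^{-1}p^{-n}.
\]
The left side does not depend on $n$, so it is zero. By \eqref{z}, $\langle Z,\bar Z\rangle=(-1)^bh^2(4\Delta)^{-b}\langle z_{f,\chi},z_{f,\bar\chi}\rangle_{\ell_K}$. As $r-1-b=k$, this gives
\[
L_p'=(-1)^kR^2\,\frac{h\,\langle z_{f,\chi},z_{f,\bar\chi}\rangle_{\ell_K}}{u^2(4\Delta)^b},
\]
which is Theorem \ref{main}.\qed

\end{document}
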